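\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\title{Short proofs of Eskin's theorems on black holes
and inverse hyperbolic problems.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of Eskin's theorem that, in two space dimensions,
a noncharacteristic ergosphere surrounding a trapped curve contains a black
or white hole. The proof rests on an explicit factorization of the spatial
symbol. We then turn to the uniqueness theorem for the inverse problem stated
in the same paper. We show by an example that its bound on the observation
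time is insufficient, and we give a short proof with a corrected bound.
\end{abstract}

\section{The formulation of the theorems.}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with smooth
boundary. Let $g$ be a smooth metric of signature $(+,-,\dots,-)$ on
$\R\times\overline\Omega$ whose coefficients do not depend on $t=x_0$.
We write $\langle\xi,\eta\rangle=\sum_{j,k=0}^ng^{jk}\xi_j\eta_k$ and
\[
\Box u=|g|^{-1/2}\sum_{j,k=0}^n\partial_j\bigl(|g|^{1/2}g^{jk}\partial_ku\bigr).
\]
A covector $\xi$ is time-like if $\langle\xi,\xi\rangle>0$ and space-like if
$\langle\xi,\xi\rangle<0$. We always assume that $g^{00}>0$. A vector
$v=(\dot t,\dot x)\ne0$ is causal if $g(v,v)\ge0$, time-like if $g(v,v)>0$,
and forward if $\dot t>0$.

Our main purpose is to prove Theorem 4.1 of [E2], which Eskin singles out in
[E3, \S4] as the main result of that paper. Put $A=[g^{jk}]_{j,k=1}^n$ and
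$\Delta=\det A$.

\begin{theorem}\label{hole}
Let $n=2$, and let $\Omega_e\subset\Omega$ be an annulus with smooth outer
boundary $S$ and smooth inner boundary $S_1$. Let $N$ be the outward normal
to $\partial\Omega_e$. Assume that

{\rm(a)} $\Delta=0$ on $S$ and $\Delta<0$ on $\overline\Omega_e\setminus S$;

{\rm(b)} $AN\cdot N\ne0$ on $S$;

{\rm(c)} either $N\cdot\dot x>0$ for all forward causal vectors
$(\dot t,\dot x)$ over $S_1$, or $N\cdot\dot x<0$ for all of them.

\noindent
Then there is a smooth Jordan curve $S_0\subset\Omega_e$, separating $S$ from
$S_1$, such that $\R\times S_0$ is characteristic and bounds a black or a
white hole.
\end{theorem}

The last assertion means that forward time-like curves cross $\R\times S_0$
only inwards, or only outwards.

The idea of applying the Poincar\'e--Bendixson theorem to a characteristic
vector field is Eskin's, and we keep it. Almost all the work in [E2] goes into
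preparing that application. Two fields are glued from four local formulas,
their trajectories are lifted to null bicharacteristics, and the lifts are
examined at the caustic on $S$ to find the direction of time. The survey [E3]
follows the same route, and the generalization by Eskin and Hall [EH] takes
the fields from [E2]. In \S2 one algebraic identity replaces all these steps.
That section does not depend on the later ones.

\medskip
The paper [E2] also states, as its Theorem 1.1, a refinement of the main
theorem of [E1] on the inverse problem, and refers to [E1] for the proof.
Suppose now that
\begin{equation}\label{ell}
A \text{ is negative definite on }\overline\Omega,
\end{equation}
or equivalently that $\partial_t$ is time-like. Let
$\Gamma\subset\partial\Omega$ be open and nonempty. For
$f\in C_0^\infty(\R\times\Gamma)$ let $u^f$ be the solution of $\Box u=0$
which equals $f$ on $\R\times\partial\Omega$ and vanishes for $t\ll0$.
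The Dirichlet-to-Neumann operator is
$\Lambda f=\partial_\nu u^f|_{\R\times\Gamma}$, where $\partial_\nu$ is the
inward unit normal derivative for $g$.

For a path $\gamma$ in $\overline\Omega$ let $t_+(\gamma)$ be the increment
of $t$ along a forward null curve lying over $\gamma$. Let $t_-(\gamma)$ be
the same quantity for the reversed path. Our condition on the observation
time $T_0$ is this:
\begin{equation}\label{time}
\parbox{0.85\textwidth}{there are $\theta_+,\theta_-$ with
$\theta_++\theta_-<T_0$ such that every $x\in\Omega$ is reached from $\Gamma$
by a path $\gamma$ with $t_+(\gamma)<\theta_+$ and $t_-(\gamma)<\theta_-$.}
\end{equation}

\begin{theorem}\label{inv}
Let $(\Omega,g)$ and $(\tilde\Omega,\tilde g)$ satisfy \eqref{ell}, and let
$\Gamma$ be an open part of both boundaries. Suppose that \eqref{time} holds
for $g$, and that $\Lambda f=\tilde\Lambda f$ on $(0,T_0)\times\Gamma$ for
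all $f\in C_0^\infty((0,T_0)\times\Gamma)$. Then $g=\Phi^*\tilde g$ for a
diffeomorphism
\begin{equation}\label{map}
\Phi(t,x)=(t+a(x),\varphi(x))
\end{equation}
of the closed cylinders which is the identity on $\R\times\overline\Gamma$.
\end{theorem}

Condition \eqref{time} holds for all large $T_0$, so Theorem \ref{inv}
contains [E1, Theorem 2.3], where the time is unlimited. The hypothesis in
[E2] is $T_0>T_++T_-$, where $T_\pm=\sup_x\inf_\gamma t_\pm(\gamma)$. This
is \eqref{time} with two different paths allowed in the two inequalities, and
the conditions coincide if $g^{0j}=0$ for $j\ge1$. In general
\eqref{time} is more restrictive, so we do not prove Theorem 1.1 of [E2] as
it is stated there. In fact that statement is false, as we show in \S6.

Eskin's method (see [E1] and the later version [E4]) uses a Green formula and
a density lemma on characteristic surfaces, recovers the coefficients near the
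boundary from geometric optics solutions, and proceeds layer by layer. In
\S\S3--5 we construct a single unitary operator between the two spaces of
solutions, and we show by a support argument that it preserves point values.
Like Eskin's proof, ours belongs to Belishev's boundary control method
[B], [KKL]. From it we borrow the computation of inner products from boundary
data, the continuation of the data in time, and the isolation of points by
domains of influence. The coordinates of \S4 are those of [E1]. The gluing
argument of \S5 is modelled on [LTU] and [LLS].

\section{Existence of a black or white hole.}

\noindent{\bf Proof of Theorem \ref{hole}:}
Put $b=(g^{01},g^{02})$. Since $dt$ is time-like, the polynomial
$g^{00}\tau^2+2\tau\,b\cdot\xi+A\xi\cdot\xi$ has two distinct real roots
$\tau$ when $\xi\ne0$. Thus
\begin{equation}\label{hyp}
(b\cdot\xi)^2>g^{00}A\xi\cdot\xi,\qquad \xi\in\R^2\setminus\{0\}.
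\end{equation}
On $\overline\Omega_e$ we have $\Delta\le0$, so $A\xi\cdot\xi=0$ for some
$\xi\ne0$, and therefore $b\ne0$. Let $e$ be $b$ rotated through a right
angle. Then $Ae\cdot e<0$ by \eqref{hyp}. Define
\[
X^\pm=Ae\pm\sqrt{-\Delta}\;b .
\]
These fields are continuous on $\overline\Omega_e$ and smooth in $\Omega_e$.
They have no zeros, because $X^\pm\cdot e=Ae\cdot e$. The Gram determinant of
$e,\xi$ with respect to $A$ is
\[
(Ae\cdot e)(A\xi\cdot\xi)-(Ae\cdot\xi)^2=\Delta\det(e,\xi)^2
=\Delta\,(b\cdot\xi)^2 .
\]
In other words,
\begin{equation}\label{fac}
(X^+\cdot\xi)(X^-\cdot\xi)=(Ae\cdot e)(A\xi\cdot\xi).
\end{equation}

Take $\xi=N$ in \eqref{fac}. On $S$ we have $X^+=X^-=Ae$, and this vector is
transversal to $S$ by (b). Replacing $e$ by $-e$ if necessary, we make it
point into $\Omega_e$ along all of $S$. On $S_1$ the covector $(0,N)$
annihilates no causal vector, by (c). Hence it is time-like, that is,
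$AN\cdot N>0$. So $X^+\cdot N$ and $X^-\cdot N$ have opposite signs, which are
constant on the connected curve $S_1$. Consequently one of the two fields,
call it $X$, points into $\Omega_e$ along both $S$ and $S_1$.

The distance to $\partial\Omega_e$ increases along $X$ near
$\partial\Omega_e$. A forward trajectory starting in $\Omega_e$ therefore
stays in a compact subset of $\Omega_e$. The Poincar\'e--Bendixson theorem
[Ha, Ch.~VII] says that if a half-trajectory of a smooth planar field lies in
a compact set without zeros, then that set contains a closed orbit. Let $S_0$
be this orbit. It surrounds $S_1$, since otherwise it would bound a disc in
$\Omega_e$, and such a disc contains a zero of $X$.

Let $\nu$ be the outward normal to $S_0$. As $X\cdot\nu=0$, formula
\eqref{fac} gives $A\nu\cdot\nu=0$, so $\R\times S_0$ is characteristic. By
\eqref{hyp}, $b\cdot\nu$ has a constant sign on $S_0$. On forward time-like
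vectors the null covector $(0,\nu)$ has the sign of
$\langle(0,\nu),dt\rangle=b\cdot\nu$. Thus we have a black hole if
$b\cdot\nu<0$ and a white hole if $b\cdot\nu>0$. \qed

\section{The unitary operator determined by the data.}

In \S\S3--5 we assume the hypotheses of Theorem \ref{inv}. We use the standard
theory of the mixed problem: smooth solvability, energy estimates and finite
speed of propagation (cf.\ [H, Ch.~23, 24]). For a compact set $K$ we denote
by $D_+(K)$ and $D_-(K)$ the closed sets reached from $K$ by forward and
backward causal curves.

As in [E1], we also use the following theorem ([T], [RZ]; cf.\
[E4, Theorem 1.1]). Under \eqref{ell}, if a solution of $\Box u=0$ vanishes
near $p$ on one side of a noncharacteristic hypersurface through $p$, then it
vanishes near $p$. Hence, for any smooth function $F$,
\begin{equation}\label{uc}
\parbox{0.85\textwidth}{if $F|_{\supp u}$ has a local maximum at $p$, then
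$dF(p)$ is not space-like.}
\end{equation}
Where a solution has zero Cauchy data on a time-like boundary, we extend it
by zero across the boundary, the metric being extended independently of $t$.

Let $\HH$ be the Hilbert space of real finite energy solutions of $\Box u=0$
which vanish on $\R\times\partial\Omega$, with the conserved inner product
\[
E(u,w)=\int_\Omega(g^{00}u_tw_t-A\nabla_xu\cdot\nabla_xw)\,|g|^{1/2}dx .
\]
Time translations form a strongly continuous unitary group in $\HH$. By
elliptic regularity, its space of smooth vectors $\HH^\infty$ consists of the
solutions which are smooth up to the boundary, and
\begin{equation}\label{reg}
\|u(t,\cdot)\|_{H^m(\Omega)}^2\le
C_m\sum_{j<m}E(\partial_t^ju,\partial_t^ju).
\end{equation}

\begin{pro}\label{obs}
If $u\in\HH^\infty$ and $\partial_\nu u=0$ on $(0,T)\times\Gamma$ with
$T>\theta_++\theta_-$, then $u=0$.
\end{pro}

\pf This is a form of the time-like tube theorem (cf.\ [S]). We prove it by
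doubling the variables, as in the theory of viscosity solutions.
Let $0<2\delta<T-\theta_+-\theta_-$ and $I=(\delta+\theta_+,T-\delta-\theta_-)$.
Let $\gamma(s)$, $0\le s\le1$, be a path from \eqref{time}. After a
perturbation it is smooth and lies in $\Omega$ for $s>0$. Choose a forward
time-like curve $(\alpha,\gamma)$ and a backward one $(\beta,\gamma)$ with
$\alpha(0)=\delta$, $\beta(0)=T-\delta$ and $I\subset(\alpha(1),\beta(1))$.

Suppose that $\supp u$ meets $I\times\{\gamma(1)\}$. Put $P=t-\alpha(s)$,
$Q=\beta(s)-t$, and maximize
\[
F=PQ-M|x-\gamma(s)|^2
\]
over $(t,x)\in\supp u$, $0\le s\le1$, $P,Q\ge0$. The maximum is positive, so
at a maximum point $P,Q>0$ and $|x-\gamma(s)|=O(M^{-1/2})$. For large $M$ we
get $s>0$ and $x\in\Omega$, because by unique continuation $u$ vanishes near
$[\delta,T-\delta]\times\{\gamma(0)\}$. Thus $\partial_sF\ge0$. For
$\zeta=d_{t,x}F$ this gives
\[
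\zeta(\alpha',\gamma')\le P(\beta'-\alpha')<0,\qquad
\zeta(\beta',\gamma')\le Q(\beta'-\alpha')<0 .
\]
For large $M$ both vectors are time-like at $x$, one forward and one backward.
So $\zeta$ is space-like, contrary to \eqref{uc}. Hence $u=0$ on
$I\times\Omega$, and so everywhere. \qed

\begin{pro}\label{bd}
The metrics $g$ and $\tilde g$ induce the same metric on $\R\times\Gamma$.
\end{pro}

\pf We recall the standard argument (cf.\ [SY]). Use normal coordinates
$(y,y_n)$ at $\R\times\Gamma$. Let $\chi(y)$ have small support in
$(0,T_0)\times\Gamma$, and let $\zeta$ be a constant covector whose square in
the induced metric is $-k(y)^2$, $k>0$, on $\supp\chi$. There are approximate
solutions
\[
e^{i\lambda\zeta\cdot y-\lambda ky_n}
\Bigl(\chi+\sum_{j=1}^M\lambda^{-j}P_j(y,\lambda y_n)\Bigr).
\]
Here $P_j(y,s)$ is the polynomial in $s$ with $P_j(y,0)=0$ which solves
$P_j''-2kP_j'=R_j$, and the polynomial $R_j$ comes from the preceding terms.
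Cut off in $y_n$ and take $M$ large. The energy estimates give
$\Lambda(\chi e^{i\lambda\zeta\cdot y})
=-\lambda k\chi e^{i\lambda\zeta\cdot y}+O(1)$.
So the two induced quadratic forms agree wherever both are negative. This is
an open set, and it contains every $\zeta\ne0$ with $\zeta(\partial_t)=0$.
Therefore the forms are equal. \qed

\medskip
Let $d\omega$ be the common volume element on $\R\times\Gamma$. Denote by
$Gf$ the element of $\HH^\infty$ which equals $u^f$ for large $t$, and put
\[
\sigma(u,w)=\int_{t=\rm const}\ \sum_{k=0}^n
g^{0k}(u\,\partial_kw-w\,\partial_ku)\,|g|^{1/2}dx .
\]
This form is bounded on $\HH$. For $u,w\in\HH^\infty$, integration by parts
gives $E(u,w)=\sigma(u_t,w)$ and
\begin{equation}\label{green}
\sigma(u,Gf)=\int f\,\partial_\nu u\,d\omega,\qquad
\sigma(Gh,Gf)=\int(f\Lambda h-h\Lambda f)\,d\omega .
\end{equation}

\begin{pro}\label{unit}
There is a unitary operator $W:\HH\to\tilde\HH$ which commutes with time
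translations, preserves $\sigma$, and satisfies $WGf=\tilde Gf$ for all $f$.
It maps $\HH^\infty$ onto $\tilde\HH^\infty$ and preserves normal derivatives
on $\R\times\Gamma$. Moreover, $\Lambda=\tilde\Lambda$ on $\R\times\Gamma$.
\end{pro}

\pf Fix $T$ with $\theta_++\theta_-<T<T_0$. The solutions $Gf$ with
$\supp f\subset(0,T)\times\Gamma$ are dense in $\HH$. Indeed, let $u$ be
orthogonal to them. Mollifying in $t$ and shrinking the interval slightly, we
may assume $u\in\HH^\infty$. By \eqref{green}, $\partial_\nu u_t=0$ on
$\Gamma$ during this interval. So $u_t=0$ by Proposition \ref{obs}, and
$E(u,u)=\sigma(u_t,u)=0$.

On this dense set put $WGf=\tilde Gf$. Since $\partial_tG=G\partial_t$,
formula \eqref{green} shows that $W$ is well defined and preserves $\sigma$
and $E$. It commutes with delays by less than $T_0-T$, hence with the whole
group. A partition of unity in $t$ now gives $WGf=\tilde Gf$ for all $f$.
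The isometry $W$ is onto, because $\tilde g$ satisfies \eqref{time} for some
finite time. So it matches the smooth vectors, and the first formula in
\eqref{green} gives $\partial_\nu Wu=\partial_\nu u$.

Finally, let $\supp f\subset(0,T)\times\Gamma$. Then
$\Lambda f=\tilde\Lambda f$ for $t<T_0$ by assumption, and for $t>T$ because
there $\Lambda f=\partial_\nu Gf$. Every $f$ is a finite sum of translates of
such functions. \qed

\section{The local step.}

Let $U\subset\Omega$ be open. We call a map
$\Phi:\R\times U\to\R\times\tilde\Omega$ of the form \eqref{map}
\emph{admissible} if it is a local isometry and $u^f=\tilde u^f\circ\Phi$ for
all $f$. For such a map
\begin{equation}\label{adm}
u=(Wu)\circ\Phi,\qquad u\in\HH^\infty .
\end{equation}
Indeed, on any compact set this holds for $u=Gf$ with $f$ supported far enough
in the past, and these solutions are dense.

We treat two cases together.

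(I) $\Sigma$ is a neighbourhood of a point $x^*$ in $\Gamma$, and $\Phi_0$ is
the identity on $\R\times\Sigma$. The new side of $\Sigma$ is $\Omega$.

(II) $B$ is a ball with $\overline B\subset\Omega$, and
$\Phi_0:\R\times\overline B\to\R\times\tilde\Omega$ is smooth and is
admissible over $B$. Here $\Sigma$ is a neighbourhood of a point $x^*$ in
$\partial B$, and its new side is the exterior of $B$.

\begin{pro}\label{loc}
In both cases $\Phi_0$ extends smoothly to the new side of $\R\times\Sigma$,
over a neighbourhood of $x^*$, as an admissible map.
\end{pro}

\pf {\it Step 1. Coordinates.}
On $\R\times\Sigma$ let $\tau$ be the tangential part of $dt$, which is
time-like, and let $\nu$ be the unit conormal which is positive on the new
side. Let $s\mp r$ be the local solutions of the eikonal equation
$\langle d\psi,d\psi\rangle=0$ which equal $t$ on $\R\times\Sigma$ and have
differentials $\tau\mp|\tau|\nu$ there. Then $r$ and $s-t$ depend only on $x$,
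the new side is $r>0$, and $ds$ is time-like near $x^*$. Take coordinates $z$
on $\Sigma$ centred at $x^*$, and extend them to functions $Y(x)$, $Z(x)$ by
\[
\langle d(s-r),dY\rangle=0,\qquad \langle d(s+r),dZ\rangle=0 .
\]
Do the same for $\tilde g$, transporting the initial values by $\Phi_0$, and
identify points which have equal coordinates $(s,r,Y)$. The Cauchy data of
$s,r,Y$ depend only on the induced metric, so $g=\tilde g$ at $r=0$. In case
(II) the identification is $\Phi_0$ for $r\le0$. We do not yet know that
$Z=\tilde Z$.

We may use $s$ as a global time variable. To see this, write
$s=t+\text{const}+\theta(x)$ with $\theta(x^*)=0$, and replace $\theta$ by
$\chi(x)\,\e F(\theta/\e)$. Here $\chi$ is a cutoff at $x^*$, and $F$ is
bounded, equals the identity near $0$, and has $0\le F'\le1$. The new
differential is a convex combination of $dt$ and $ds$ plus $O(\e)$, so it is
time-like. This change leaves $\sigma$ unaltered, because $\sigma$ is the flux
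of a divergence-free field. Hence it leaves $E$ unaltered too. In case (I) it
does not affect $t$ on the boundary. From now on we write $t$ for $s$, for both
metrics.

Near $x^*$ the functions $t-r$ and $t+r$ do not decrease along forward causal
curves. If $t-r$ is constant on such a curve, then the curve follows the
gradient of $t-r$, so $Y$ is constant on it. The same holds for $t+r$ and $Z$.
By Proposition \ref{unit} and \eqref{adm}, $u$ and $Wu$ have the same Cauchy
data at $r=0$, and in case (II) they agree for $r\le0$.

\smallskip
{\it Step 2. A lens.}
Let $p=(t_p,x)$ with $x$ near $x^*$ and $\rho=r(x)>0$. Put
\[
P=\rho+(t-t_p)-r-|Y-Y(x)|^2,\qquad Q=\rho-(t-t_p)-r-|Z-Z(x)|^2,
\]
and $L(p)=\{r=0,\ P\ge0,\ Q\ge0\}$. We claim that \emph{a smooth solution $u$
in $r\ge0$ with zero Cauchy data on $L(p)$ vanishes at $p$.}

The set $\{r,P,Q\ge0\}$ is compact and shrinks to $(t_p,x^*)$ as $x\to x^*$.
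On it $\langle dP,dP\rangle\le0$ and $\langle dQ,dQ\rangle\le0$, by
\eqref{ell} and the definition of $Y,Z$. Also $\langle dP,dQ\rangle<0$, since
this number is close to $-2|\tau|^2$. So $d(PQ)$ is space-like where $P,Q>0$.
By \eqref{uc}, $PQ$ cannot have a positive maximum on the part of $\supp u$
in this set. Thus $u=0$ where $P,Q>0$. The point $p$ is a limit of such points
(decrease $r$), and the claim follows. The same claim holds for $\tilde g$.

\smallskip
{\it Step 3. $W$ preserves point values up to a factor.}
Let $p=(0,x)$ and $L=L(p)$. For $w\in\tilde\HH^\infty$ with Cauchy data
$w_0,w_1\in C_0^\infty(\tilde\Omega)$ at $t=0$, put $\ell(w)=(W^{-1}w)(p)$.
Let $m=\lfloor n/2\rfloor+1$. Sobolev's inequality and \eqref{reg} give
\begin{equation}\label{sob}
|\ell(w)|\le C(\|w_0\|_{H^m}+\|w_1\|_{H^{m-1}}).
\end{equation}
So $\ell$ is a pair of distributions on $\tilde\Omega$. We locate its support.

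If $w$ vanishes near $L$, then $\ell(w)=0$ by Step 2. Therefore $\supp\ell$
lies in the section $t=0$ of $\tilde D_+(L)\cup\tilde D_-(L)$, which is close
to $x^*$. On $L$ we have $t\ge-\rho$, with equality only at $z=Y(x)$. By the
end of Step 1, $\tilde D_+(L)$ meets $\{t=0,\ r\ge\rho\}$ at most in the point
$q$ with $r=\rho$, $Y=Y(x)$. This is the point identified with $p$. Likewise
$\tilde D_-(L)$ meets this set at most in the point $q'$ with $r=\rho$,
$\tilde Z=Z(x)$.

Next take $u_k\in\HH^\infty$ such that, at $t=0$, $u_k=0$ and
$|g|^{1/2}g^{00}\partial_tu_k$ is an approximate identity with support
shrinking to $x$. Then
\[
\ell(w)=\lim\sigma(W^{-1}w,u_k)=\lim\tilde\sigma(w,Wu_k).
\]
Fix $\rho'<\rho$. By finite speed of propagation, for large $k$ the Cauchy
data of $u_k$ vanish on $(-\rho',\rho')\times\Sigma$. So do those of $Wu_k$.
By Step 2 for $\tilde g$, we have $Wu_k=0$ where $r>0$ and $|t|+r<\rho'$,
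over a fixed neighbourhood of $x^*$. In case (II) we also have $Wu_k=u_k=0$
for $r\le0$, $|t|<\rho'$. Thus $\supp\ell$ misses $\{r<\rho\}$.

We have shown that $\supp\ell\subset\{q,q'\}$. The only distributions in
$H^{-m}$ supported at a point are the multiples of $\delta$, and in $H^{1-m}$
there is only zero. So \eqref{sob} gives $\ell(w)=c\,w(q)+c'w(q')$.

If $q'\ne q$, then $c'=0$. To see this, follow from $q'$ the null geodesic
on which $t-r$ and $Y$ are constant, up to the point $q_\e$ with $t=\e>0$
small. We have $q_\e\notin\tilde D_-(L)$ because $t+r>\rho$ at $q_\e$, and
$q_\e\notin\tilde D_+(L)$ because $q'\notin\tilde D_+(L)$. The forward
fundamental solution with pole $q'$ is singular along this geodesic. Hence
there is $w$ with $w(q')\ne0$ whose Cauchy data at $t=\e$ are supported as
close to $q_\e$ as we wish. For small $\e$, its data at $t=0$ are supported
near $q'$, and it vanishes at $q$ and near $L$. So $0=\ell(w)=c'w(q')$.

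In either case $(W^{-1}w)(0,x)=c(x)w(0,x)$ for some $c(x)$. Taking $w_0=1$
near $x$, we see that $c$ is smooth in $r>0$. By density in $\tilde\HH$ and
by time translation,
\begin{equation}\label{cw}
u=c\,Wu\quad\text{for all }u\in\HH^\infty,\ t\in\R,
\text{ and $x$ near $x^*$ with }r>0 .
\end{equation}

\smallskip
{\it Step 4. The factor is smooth up to $r=0$ and has Cauchy data $(1,0)$.}
In case (II) put $c=1$ for $r\le0$. Then \eqref{cw} holds on both sides, and
it suffices to choose $u$ with $Wu(0,x^*)\ne0$.

In case (I) let $p=(0,x)$ as above, and take $\chi(t)$ equal to $1$ for
$t\le0$ and to $0$ for $t\ge\rho/2$. No causal curve from $p$ reaches the
boundary within time $\rho/2$. Hence $u^f(p)=u^{\chi f}(p)=G(\chi f)(p)$,
and the same holds for $\tilde g$. So \eqref{cw} and time translation give
$u^f=c\,\tilde u^f$. Now take $f=1$ near $(0,x^*)$ and use
$\Lambda=\tilde\Lambda$.

\smallskip
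{\it Step 5. The metrics agree.}
At a point with $r>0$, every $2$-jet annihilated by $\tilde\Box$ is the jet
of some $w\in\tilde\HH^\infty$, as one sees by prescribing Cauchy data. For
such $w$ we have $\Box(cw)=0$ by \eqref{cw}. Hence there is a function $\mu$
such that $\Box(cw)=\mu\tilde\Box w$ for all smooth $w$. Taking $w=1$ gives
$\Box c=0$, so $c=1$ near $x^*$ by Steps 2 and 4. Then
$g^{jk}=\mu\tilde g^{jk}$, and
\[
0=\Box w-\mu\tilde\Box w
=\frac{1-n}2\sum_{j,k=0}^n\tilde g^{jk}\partial_j\mu\,\partial_kw
\]
for all $w$. So $\mu$ is constant, and $\mu=1$ because $g=\tilde g$ at $r=0$.
Finally, $u^f$ and $\tilde u^f$ now solve the same equation with the same
Cauchy data at $r=0$. They agree by Step 2. \qed

\section{The global step.}

\begin{pro}\label{sep}
The functions $u^f$ separate the points of $\R\times\Omega$.
\end{pro}

\pf Suppose $u^f(t,x)=u^f(t',x')$ for all $f$. By \eqref{reg}, $u^f$ and its
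derivatives are bounded. The function
$\psi=\int e^{-s}u^f(s,\cdot)\,ds$ solves the elliptic equation
$\mathcal L\psi:=e^{-t}\Box(e^t\psi)=0$, and its boundary value is an
arbitrary element of $C_0^\infty(\Gamma)$. Applying the assumption to the
translates of $f$, we get $e^t\psi(x)=e^{t'}\psi(x')$.

The Dirichlet form of $\mathcal L$ is
$\int(g^{00}\psi^2-A\nabla\psi\cdot\nabla\psi)|g|^{1/2}dx$, which is coercive.
So there is an integrable solution $v$ of
$\mathcal L^*v=e^t\delta_x-e^{t'}\delta_{x'}$ with $v|_{\partial\Omega}=0$.
By Green's formula its normal derivative vanishes on $\Gamma$. Elliptic unique
continuation in the connected set $\Omega\setminus\{x,x'\}$ gives $v=0$.
Hence $(t,x)=(t',x')$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{inv}:}
By Proposition \ref{sep} for $\tilde g$, any two admissible maps agree where
both are defined. So there is a largest one, $\Phi$, defined over an open set
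$V\subset\Omega$. By case (I), $V$ contains a one-sided neighbourhood of
$\Gamma$, and $\Phi$ extends by the identity to $\R\times\Gamma$.

The map $\Phi$ preserves $g$ and $\partial_t$, and hence the Riemannian metric
$2g_{00}^{-1}g(\partial_t,\cdot)^2-g$. So $d\Phi$ is bounded. The
transformation law for the Christoffel symbols expresses the second
derivatives of $\Phi$ through $\Phi$ and $d\Phi$, so all higher derivatives
are bounded too. Thus $\Phi$ extends smoothly over the closure of any smooth
subdomain of $V$.

If $V\ne\Omega$, choose a ball $B\subset V$ with $\overline B\subset\Omega$
whose boundary contains a point $x^*\notin V$. Formula \eqref{adm} holds over
$\overline B$ by continuity. The elements of $\HH^\infty$ have no common zero
in $\R\times\Omega$, while those of $\tilde\HH^\infty$ vanish on the boundary.
So $\Phi$ maps $\R\times\overline B$ into $\R\times\tilde\Omega$. Case (II)
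now gives $x^*\in V$, a contradiction.

Hence $V=\Omega$. After Proposition \ref{unit} the roles of the two metrics
are symmetric, so there is also an admissible map in the opposite direction.
By Proposition \ref{sep} the two maps are mutually inverse, and both are
smooth up to the boundary. \qed

\section{The time $T_++T_-$ is not sufficient.}

We take a ring with a fast current and one local deformation. Waves moving
with the current go round the ring quickly, but they carry no information on
the position of the deformation. Reflected waves do carry it, but they arrive
late.

\medskip
\noindent{\bf Example 6.1}
Let $\Omega=(\R/30{\bf Z})\times(0,\pi)$, which is diffeomorphic to a plane
annulus, with coordinates $(x,y)$. Let $\Gamma=\{|x|<1,\ y=0\}$ and
$\beta=29/30$. Take a smooth $m>0$ on $\R/30{\bf Z}$ with
$\supp(m-1)=[-1,1]$, and put
\[
g_l=(dt+\beta\,dx)^2-dx^2-m(x-l)^2dy^2,\qquad l=10,\ 15 .
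\]
Then $g^{00}=1-\beta^2>0$ and \eqref{ell} holds. Light crosses the ring at
$x=0$ in time $\pi$, and it makes a full turn in the direction of increasing
$x$ in time $1$. So $T_++T_-\le2(1+\pi)<9$.

An isometry \eqref{map} fixing $\R\times\Gamma$ would preserve
$g_{00}^{-1}g(\partial_t,\cdot)^2-g=dx^2+m(x-l)^2dy^2$. In this metric the
distance from $\Gamma$ to the support of the curvature is $8$ for $l=10$ and
$13$ for $l=15$. So there is no such isometry. Nevertheless, the two
Dirichlet-to-Neumann operators agree on $(0,14)\times\Gamma$, as we now show.

Let $f$ be supported in $t\ge0$, and fix an integer $j\ge1$. The function
$w=m(x-l)^{1/2}\int_0^\pi u^f\sin jy\,dy$ satisfies
\[
w_{tt}-(\partial_x-\beta\partial_t)^2w+\bigl(j^2+q(x-l)\bigr)w=jf,
\]
where $q=j^2(m^{-2}-1)+m^{-1/2}(m^{1/2})''$. For large real $\lambda$ write
the Laplace transform of $w$ as $\hat w=e^{\beta\lambda x}\psi$, and put
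$k=\sqrt{\lambda^2+j^2}$. Then
\[
-\psi''+\bigl(k^2+q(x-l)\bigr)\psi=je^{-\beta\lambda x}\hat f,\qquad
\psi(x+30)=e^{-29\lambda}\psi(x).
\]
On $(l-29,l-1)$ we have $\psi=\psi_0+C_+e^{-kx}+C_-e^{kx}$, where
\[
\psi_0(x)=\frac j{2k}\int_{-1}^1e^{-k|x-x'|-\beta\lambda x'}\hat f(x')\,dx' .
\]
For $\pm x\ge1$ this equals $F_\pm e^{\mp kx}$, with $F_\pm=O(e^{2k})$
independent of $l$.

Suppose a solution equals $ae^{-kx}+be^{kx}$ just to the left of $[l-1,l+1]$
and $a'e^{-kx}+b'e^{kx}$ just to the right. Then
\[
a'=\tau a+R_2e^{2kl}b',\qquad b=R_1e^{-2kl}a+\tau b',
\]
where $\tau,R_1,R_2$ are the transmission and reflection coefficients of
$q|_{[-1,1]}$. They do not depend on $l$, and the Volterra equations for the
Jost solutions give $\tau=1+O(1/k)$, $R_i=O(e^{2k})$. In our case
\[
a=C_++F_+,\quad b=C_-,\quad a'=e^{30k-29\lambda}C_+,\quad
b'=e^{-30k-29\lambda}(C_-+F_-).
\]
Therefore
\begin{align*}
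C_+&=\tau e^{29\lambda-30k}(C_++F_+)+R_2e^{-2k(30-l)}(C_-+F_-),\\
C_-&=R_1e^{-2kl}(C_++F_+)+\tau e^{-29\lambda-30k}(C_-+F_-).
\end{align*}
All four coefficients tend to zero as $\lambda\to\infty$. The two which
involve $l$ are $O(e^{-18k})$. So passing from $l=10$ to $l=15$ changes
$C_\pm$ by $O(e^{-16k})$, and it changes $\hat w$ by $O(e^{-14\lambda})$ on
$|x|<1$. It is classical that a bounded function on $t\ge0$ whose Laplace
transform is $O(e^{-T\lambda})$ as $\lambda\to+\infty$ vanishes on $(0,T)$.
Since $j$ was arbitrary, the two solutions $u^f$ coincide for $|x|<1$,
$t<14$, and so do their normal derivatives on $\Gamma$. \qed

\end{document}
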